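\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\disk}{\overline{\mathbb{D}}}
\newcommand{\Wmin}{\mathcal{W}^{\mathrm{min}}}
\newcommand{\Wmax}{\mathcal{W}^{\mathrm{max}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Shifts, Parity, and Normal Dilations of Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Passer's theorem that any $d$ contractions on a Hilbert space $H$ dilate to commuting normal operators of norm at most $\sqrt{2d}$. The normal operators are multiples of odd powers of the cyclic shift on $H^{4d+2}$, and the isometry which compresses them is given by a formula. The verification is one parity argument, and the only tool is the square root of a positive operator. We also determine Passer's SD-tuples, which govern a second approach to the same problem, and find that this approach gives exactly the constant $d$.
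\end{abstract}

\maketitle

\section{Introduction}

Operators which fail to commute can always be realized as corners of operators which do, at the cost of an increase in norm. We use the following terminology.

\begin{definition}
A tuple $N \in \cB(L)^d$ is \textit{normal} if its members are commuting normal operators. It is a \textit{dilation} of $T \in \cB(H)^d$ if one isometry $V: H \to L$ satisfies $V^*N_jV = T_j$ for all $j$.
\end{definition}

The cost can be expressed as a containment of matrix convex sets, as in \cite{DDSS, PSS}.

\begin{definition}
For a nonempty compact convex set $K \subseteq \bC^d$, the \textit{minimal matrix convex set} $\Wmin(K)$ consists of the $d$-tuples of matrices which dilate to a normal tuple of matrices with joint spectrum in $K$. Products of such sets are formed separately for each matrix size.
\end{definition}

Let $C_d$ be the least $C$ such that every $d$-tuple of contractions has a normal dilation $N$ with $\|N_j\| \leq C$ for all $j$. Passer, Shalit, and Solel \cite{PSS} showed that $\sqrt{d} \leq C_d \leq 2\sqrt{d}$. The upper bound was lowered in \cite{Passer} by the following theorem, which is our subject. Here $\disk$ is the closed unit disk.

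\begin{theorem}\label{thm:passer}(\cite[Theorem 4.4]{Passer})
Every tuple $T \in \cB(H)^d$ of contractions has a normal dilation $N$ with $\|N_j\| \leq \sqrt{2d}$ for all $j$. Moreover,
\begin{equation}\label{eq:containment}
\prod_{j=1}^d \Wmin(\disk) \subseteq \sqrt{2d} \cdot \Wmin\big(\disk^d\big).
\end{equation}
\end{theorem}

We know of three earlier proofs. The original one replaces $T$ by unitaries, takes a discrete Fourier transform, and splits the result into real and imaginary parts. It then invokes the self-adjoint dilation theorem \cite[Theorem 6.6]{PSS}, moves the spectrum of the dilation to the extreme points of an $\ell^1$ ball, and inverts the transform. Gerhold, Pandey, Shalit, and Solel \cite[\S 3]{GPSS} dilate twice, passing through free Haar unitaries. Their two constants, $d/\sqrt{2d-1}$ and $2\sqrt{1-1/(2d)}$, come from norm computations in the reduced $C^*$-algebra of the free group. Thompson \cite[Theorems 3.6 and 3.8]{Thompson} argues by induction on $d$, using at each step Stinespring's theorem, a twisted shift, and an average of completely positive maps. He obtains more, namely $C_d < \sqrt{2d}$ and $C_d \leq \sqrt{2d - \log d + O(1)}$. For pairs, Dhang and Mukherjee \cite{DM} have since shown that $C_2 \leq \pi/2$.

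In section \ref{sec:shift}, we prove Theorem \ref{thm:passer} in a single step, without appeal to any other dilation theorem. The tuple $N$ is fixed in advance, and all dependence on $T$ is placed in the isometry $V$. The same computation applies in finite and infinite dimensions. That proof is complete with Theorem \ref{thm:shift} and the paragraph after it, and the remainder of the section records two variations.

In section \ref{sec:SD}, which is independent of section \ref{sec:shift}, we turn to the abstract approach to $C_d$ in \cite[\S 2]{Passer}. It rests on a containment theorem for products of minimal sets, with scales called SD-tuples. Theorem \ref{thm:SD} identifies these scales and recovers the containment theorem. We do not treat the uniqueness problems of \cite[\S 3]{Passer}.

\section{Odd Powers of a Shift}\label{sec:shift}

Index the coordinates of $H^{4d+2}$ by the integers modulo $4d+2$, and let $W$ be the cyclic shift $(Wx)_n = x_{n+1}$, which is unitary. Because the modulus is even, each index is either even or odd. The odd indices are $\pm 1, \pm 3, \ldots, \pm(2d-1)$, and $2d+1$.

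\begin{theorem}\label{thm:shift}
If $T \in \cB(H)^d$ is a tuple of contractions, then $\sqrt{2d}\,(W, W^3, \ldots, W^{2d-1})$ is a dilation of $T$.
\end{theorem}

\begin{proof}
At the odd indices, put
\[
A_{2j-1} = \frac{T_j}{\sqrt{2d}}, \qquad A_{-(2j-1)} = \frac{T_j^*}{\sqrt{2d}}, \qquad
A_{2d+1} = \Big(I - \frac{1}{2d}\sum_{j=1}^d (T_j^*T_j + T_jT_j^*)\Big)^{1/2},
\]
where $1 \leq j \leq d$. The square root exists because the $T_j$ are contractions, and it makes $\sum_{n \text{ odd}} A_n^*A_n = I$. At the even indices, put $A_0 = I$ and $A_n = 0$ otherwise. Then
\[
V: H \to H^{4d+2}, \qquad Vh = \tfrac{1}{\sqrt{2}}\,(A_nh)_n,
\]
is an isometry, since $V^*V = \frac12(I + I)$.

Let $m = 2j-1$. One of $n$ and $n+m$ is even, so $A_n^*A_{n+m}$ vanishes unless $n = 0$ or $n = -m$. Therefore
\[
V^*W^mV = \frac12 \sum_n A_n^*A_{n+m} = \frac12\,(A_m + A_{-m}^*) = \frac{T_j}{\sqrt{2d}}. \qedhere
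\]
\end{proof}

Theorem \ref{thm:passer} follows. The operators $N_j = \sqrt{2d}\,W^{2j-1}$ are normal, commute, and have norm $\sqrt{2d}$. For (\ref{eq:containment}), each member of $\Wmin(\disk)$ is a compression of a contraction, so a tuple $T$ on the left side consists of matrix contractions. Theorem \ref{thm:shift} dilates $T/\sqrt{2d}$ to commuting unitary matrices, whose joint spectrum lies in $\disk^d$.

\begin{remark}
Completing an isometry with a square root goes back to Halmos \cite{Halmos}, and finite cyclic dilations go back to Egerv\'ary \cite{Egervary}. Shifts also drive the construction in \cite{Thompson}, although there the isometry is scalar and the given operators are built into the dilation. If $W$ is diagonalized, our formula becomes the positive operator-valued measure
\[
\zeta \mapsto \frac{1}{8d+4}\Big(I + \sum_{n \text{ odd}} \zeta^{-n}A_n\Big)^2
\]
on the $(4d+2)$th roots of unity. Measures built from squares of polynomials in the given operators are a known device in the theory of joint measurability; see \cite{Designolle} and its references.
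\end{remark}

Contractivity was needed only to take the square root, so the proof allows unequal scales and a weaker hypothesis.

\begin{corollary}
Suppose $T \in \cB(H)^d$ and $a_1, \ldots, a_d > 0$ satisfy $\sum_{j} a_j^{-2}(T_j^*T_j + T_jT_j^*) \leq I$. Then $(a_1W, a_2W^3, \ldots, a_dW^{2d-1})$ is a dilation of $T$.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{thm:shift} with $T_j/a_j$ in place of $T_j/\sqrt{2d}$.
\end{proof}

Using higher powers of the $T_j$ gives the strict inequality $C_d < \sqrt{2d}$ of \cite{Thompson} without induction. The geometric weights below resemble those in \cite{Thompson}, where better bounds are obtained for $d = 2$, for $d = 3$, and for large $d$.

\begin{proposition}
For $d \geq 2$, we have $C_d \leq \sqrt{2d-1}$.
\end{proposition}

\begin{proof}
Every contraction on $H$ is the top left corner of a unitary on $H \oplus H$ \cite{Halmos}, so we may assume that the $T_j$ are unitary. Let $r = 1/\sqrt{2d-1}$. For $n \in \bZ^d$, put $A_n = r^{|k|}T_j^k$ if $n = ke_j$ with $k \in \bZ$, and put $A_n = 0$ if $n$ is off the coordinate axes. Then
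\[
\sum_n A_n^*A_n = cI, \qquad \text{where } c = 1 + \frac{2dr^2}{1-r^2} = \frac{2}{1-r^2}.
\]
Hence $Vh = c^{-1/2}(A_nh)_n$ is an isometry into $\ell^2(\bZ^d; H)$. On this space, the shifts $(W_jx)_n = x_{n+e_j}$ are commuting unitaries. If $n$ and $n + e_j$ both lie on the axes, then both lie on the $j$th axis, so
\[
V^*W_jV = \frac1c \sum_n A_n^*A_{n+e_j} = \frac1c \sum_{k \in \bZ} r^{|k|+|k+1|}\,T_j = rT_j. \qedhere
\]
\end{proof}

\section{Simplices and Diamonds}\label{sec:SD}

Let $\Delta_n \subseteq \bR^n$ be the convex hull of $0, e_1, \ldots, e_n$, and let $\Diamond_n$ be the unit ball of the $\ell^1$ norm on $\bR^n$. The maximal matrix convex set $\Wmax(\Delta_n^d)$ consists of the arrays $(P_{jk})_{j \leq d,\, k \leq n}$ of positive semidefinite matrices with $\sum_k P_{jk} \leq I$ for each $j$.

\begin{definition}(\cite[Definition 2.5]{Passer})
Positive numbers $a_1, \ldots, a_d$ form an \textit{SD-tuple} if $\Wmax(\Delta_n^d) \subseteq \Wmin(\prod_j a_j\Diamond_n)$ for every $n$. The infimum of those $C$ for which $(C, \ldots, C)$ is an SD-tuple of length $d$ is denoted $\mathcal{U}(d)$.
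\end{definition}

By \cite[Theorem 2.9]{Passer}, an SD-tuple satisfies
\begin{equation}\label{eq:product}
\prod_{j=1}^d \Wmin(K_j) \subseteq \Wmin\Big(\prod_{j=1}^d a_jK_j\Big)
\end{equation}
for all symmetric compact convex sets $K_j$, and taking disks gives $C_d \leq \mathcal{U}(d)$. It is also shown there that $\sum a_j^{-1} \leq 1$ is sufficient for an SD-tuple and that $\sum a_j^{-2} \leq 1$ is necessary. The second condition is suggested as the more likely characterization. Had this been so, it would have implied Theorem \ref{thm:passer}. We show that the first condition is the correct one.

We use the following description: $X \in \Wmin(K)$ if and only if $X$ is a finite sum
\begin{equation}\label{eq:povm}
X = \sum_s x^sE_s, \qquad x^s \in K, \quad E_s \geq 0, \quad \sum_s E_s = I.
\end{equation}
Indeed, a normal matrix dilation yields (\ref{eq:povm}) upon compressing its spectral projections. Conversely, the isometry $h \mapsto (E_s^{1/2}h)_s$ compresses $\bigoplus_s x^sI$ to $X$. In particular, each level of $\Wmin(K)$ is convex.

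\begin{theorem}\label{thm:SD}
For $a_1, \ldots, a_d > 0$, the following are equivalent.
\begin{enumerate}
\item $\sum_j a_j^{-1} \leq 1$.
\item The containment (\ref{eq:product}) holds for all compact convex sets $K_j \subseteq \bR^{n_j}$ which contain $0$.
\item $(a_1, \ldots, a_d)$ is an SD-tuple.
\end{enumerate}
Consequently, $\mathcal{U}(d) = d$.
\end{theorem}

The implications $(1) \Rightarrow (2) \Rightarrow (3)$ are \cite[Theorem 2.21 and Corollary 2.25]{Passer}, and we include short proofs. For $(3) \Rightarrow (1)$, we adapt an argument used for steering inequalities in \cite{MRYHH, SC}, with the mutually unbiased bases of \cite{WF}.

\begin{proof}
$(1) \Rightarrow (2)$. Let $X = (X^{[1]}, \ldots, X^{[d]})$ with $X^{[j]} \in \Wmin(K_j)$. By (\ref{eq:povm}), the right side of (\ref{eq:product}) contains $0$ and each tuple $Y^j = (0, \ldots, a_jX^{[j]}, \ldots, 0)$. It therefore contains their convex combination $X = \sum_j a_j^{-1}Y^j$.

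$(2) \Rightarrow (3)$. If $P \in \Wmax(\Delta_n^d)$, then each row of $P$ equals $\sum_k e_kP_{jk} + 0 \cdot (I - \sum_k P_{jk})$, which belongs to $\Wmin(\Diamond_n)$ by (\ref{eq:povm}). Apply (2) with $K_j = \Diamond_n$.

$(3) \Rightarrow (1)$. Fix an odd prime $p > d$ and a primitive $p$th root of unity $\omega$. For $1 \leq j \leq d$ and $1 \leq k \leq p$, let $P_{jk}$ be the projection onto the unit vector
\[
v_{jk} = p^{-1/2}\big(\omega^{jt^2 + kt}\big)_{t=1}^p \in \bC^p.
\]
For fixed $j$, these vectors form an orthonormal basis, so $P \in \Wmax(\Delta_p^d)$. For $j \neq l$, we have $|\langle v_{jk}, v_{lm} \rangle| = p^{-1/2}$, because a quadratic Gauss sum has modulus $\sqrt{p}$. For any $k_1, \ldots, k_d$, the norm of $\sum_j P_{jk_j}$ equals that of the Gram matrix of $v_{1k_1}, \ldots, v_{dk_d}$, which is at most $\beta := 1 + (d-1)/\sqrt{p}$. Thus, if $y_{jk}$ are real numbers with $\sum_k |y_{jk}| \leq 1$ for each $j$, then every unit vector $\xi$ satisfies
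\[
\sum_{j,k} y_{jk}\langle P_{jk}\xi, \xi \rangle \leq \sum_j \max_k\, \langle P_{jk}\xi, \xi \rangle \leq \beta.
\]
By (3) and (\ref{eq:povm}), we may write $a_j^{-1}P_{jk} = \sum_s y^s_{jk}E_s$, where each $y^s$ is such an array. Since $\tr(P_{jk}^2) = 1$,
\[
p\sum_j a_j^{-1} = \sum_{j,k} a_j^{-1}\tr(P_{jk}^2) = \sum_s \tr\Big(E_s\sum_{j,k} y^s_{jk}P_{jk}\Big) \leq \beta\sum_s \tr(E_s) = \beta p.
\]
Dividing by $p$ and letting $p \to \infty$ gives (1).
\end{proof}

A nonempty symmetric convex set contains $0$, so the implication $(3) \Rightarrow (2)$ includes the containment of \cite[Theorem 2.9]{Passer}. For $d \geq 3$ we have $\sqrt{2d} < \mathcal{U}(d)$, and Theorem \ref{thm:passer} cannot be obtained from the inequality $C_d \leq \mathcal{U}(d)$.

\end{document}
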